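# Components of quiver Grassmannians: internal direct sums, multiplicities, and a classification in Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubery decomposed an irreducible component of a quiver Grassmannian by decomposing its general pair $U\subset M$. We prove a decomposition theorem in which only the submodule $U$ is decomposed. It contains Hubery's theorem and also controls the multiplicities of the components. We use it to classify, by linear inequalities, the irreducible components of every quiver Grassmannian of a preprojective module over a finite-dimensional algebra. This covers all representations of all Dynkin quivers. We also prove that the Kerkmann–Reineke inequalities characterise the submodules of a preprojective module.

## 1. Introduction

Throughout, $K$ is an algebraically closed field, $\Lambda$ is a finitely generated $K$-algebra, and modules are finite-dimensional. Write $[X,Y]=\dim\operatorname{Hom}_\Lambda(X,Y)$.

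Let $\operatorname{Gr}(M)=\coprod_d\operatorname{Gr}_d(M)$ be the projective scheme of submodules of $M$. *Component* means irreducible component. The *multiplicity* $\mu(Z)$ of a component $Z$ is the length of the local ring of $\operatorname{Gr}(M)$ at the generic point of $Z$.

Let $S_N$ be the set of submodules isomorphic to $N$. It is the image of the open set of embeddings in $\operatorname{Hom}(N,M)$. If non-empty, it is therefore irreducible and constructible, of dimension $[N,M]-[N,N]$.

### Known results

Crawley-Boevey and Schröer [CBS] proved a Krull–Schmidt theorem for components of module varieties. Hubery [H] proved the following analogue. Given $M=\bigoplus M_i$ and components $Y_i\subset \operatorname{Gr}(M_i)$, let $Y$ be the closure of the image of
$$\Theta:\operatorname{Aut}(M)\times\prod Y_i\to \operatorname{Gr}(M),\qquad (g,(U_i))\mapsto g\Big(\bigoplus U_i\Big).$$
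Then $\Theta$ is separable, and $Y$ is a component if and only if, for general $(U_i)$,
$$\operatorname{Hom}(M_i,M_j)\to\operatorname{Hom}(U_i,M_j/U_j)\quad\text{is onto for all } i\ne j. \tag{1}$$
Every component arises uniquely in this way from components whose general pair $(U_i\subset M_i)$ is indecomposable. The theorem gives no information about these building blocks, and hence none when $M$ is indecomposable.

For Dynkin quivers, every component has the form $\overline{S_N}$ [CFR1], and the problem is to decide which $N$ occur.

- A criterion credited to Cerulli Irelli and Reineke [Bi, Theorem 4.9] is that $[N,M]=[N,N]+[N,M/N]$ for a generic pair $(N,M/N)$. To apply it, one must already know that $N$ embeds in $M$ and know the generic quotient.
- Explicit answers are known for Schubert quiver Grassmannians [CFR2]. In the principal families, [CFR3] determines the members that are irreducible of the expected dimension.
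- For the related Quot schemes on $\mathbb P^1$, Lin and Lysek [LL] classify the components of the locally free locus.

On the embedding problem, Kerkmann and Reineke [KR] proved that condition (I) below is equivalent to the existence of embeddings $N^r\hookrightarrow M^r$ for all large $r$. They asked for which algebras one can take $r=1$ [KR, Question 3.1]. They proved that one can for equioriented type $A$, and gave a counterexample for the 3-Kronecker quiver.

### The decomposition theorem

Fix $M$. Let $\Omega\subset\prod_{i=1}^n\operatorname{Gr}_{d_i}(M)$, with all $d_i\geq1$, be the open subscheme of tuples $\mathbf U=(U_i)$ whose sum is direct. Define
$$\sigma:\Omega\to\operatorname{Gr}(M),\qquad \mathbf U\mapsto U=\bigoplus U_i .$$
Call components $X_1,\dots,X_n$ of $\operatorname{Gr}(M)$ *independent* if $\prod X_i$ meets $\Omega$; repetitions are allowed. In that case let $X_1\dotplus\cdots\dotplus X_n$ be the closure of $\sigma(\Omega\cap\prod X_i)$.

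Put $U^i=\bigoplus_{j\ne i}U_j$. Let $\operatorname{Ob}(U_i)\subset\operatorname{Ext}^1(U_i,M/U_i)$ be the set of obstruction classes of $\operatorname{Gr}(M)$ at $U_i$, recalled in §2. It is zero exactly when $U_i$ is a smooth point. Let
$$e_i:\operatorname{Ext}^1(U_i,U^i)\to\operatorname{Ext}^1(U_i,M/U_i)$$
be the natural map, and define
$$E_i=\ker\big(\operatorname{Ext}^1(U_i,U^i)\to\operatorname{Ext}^1(U_i,M)\big),\qquad E_i^+=e_i^{-1}(\operatorname{Ob}(U_i)).$$
Then $E_i\subset E_i^+$. Call $\mathbf U$ *transversal* if $E_i=E_i^+$ for all $i$.

**Theorem A.** *Let $M$ be any module.*

1. *Every component of $\operatorname{Gr}_d(M)$, $d\geq 1$, equals $X_1\dotplus\cdots\dotplus X_n$ for components $X_i$ of $\operatorname{Gr}(M)$ whose general member is an indecomposable module. The $X_i$ are unique up to order.*

*Now let $X_1,\dots,X_n$ be any independent components, and let $Z=X_1\dotplus\cdots\dotplus X_n$.*

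2. *The dominant map of varieties $\prod X_i\dashrightarrow Z$ is separable. For general $\mathbf U\in\prod X_i$,*
$$\dim Z=\sum_i\dim X_i-\sum_{i\ne j}[U_i,U_j].$$
3. *If $Z$ is a component, then $\mu(Z)\ge\prod\mu(X_i)$, and all $E_i$ vanish for general $\mathbf U\in\prod X_i$.*
4. *$Z$ is a component of multiplicity $\prod\mu(X_i)$ if and only if all $E_i^+$ vanish at one point, or equivalently at a general point, of $\Omega\cap\prod X_i$.*

*In particular, if the general tuple is transversal, then $Z$ is a component if and only if all $E_i$ vanish generically, and then $\mu(Z)=\prod\mu(X_i)$.*

Hubery's theorem is one transversal case (Corollary 3.1), and in his setting we obtain in addition $\mu(Y)=\prod\mu(Y_i)$. Another transversal case is that of rigid summands $U_i$, with $M$ arbitrary (Corollary 3.2).

### The classification

A module over a finite-dimensional algebra is *preprojective* if its indecomposable summands lie in preprojective components of the Auslander–Reiten quiver. Over a representation-directed algebra, such as the path algebra of a Dynkin quiver, every module is preprojective.

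**Theorem B.** *Let $\Lambda$ be finite-dimensional and $M$ preprojective. For a module $N$ put $h(X)=[X,M]-[X,N]$. Consider these conditions on exact sequences $0\to A\to B\to C\to0$:*

- **(I)** *$h(C)\le h(B)$ for every such sequence;*
- **(II)** *$h(B)\le h(A)+h(C)$ whenever $C$ is an indecomposable summand of $N$.*

*Then:*

1. *$N$ embeds in $M$ if and only if* (I) *holds.*
2. *The components of $\operatorname{Gr}(M)$ are exactly the sets $\overline{S_N}$ for which* (I) *and* (II) *hold. Each has multiplicity one and dimension $h(N)$.*

Part 1 answers the Kerkmann–Reineke question positively for all representation-directed algebras over $K$. For these algebras both conditions can also be decided by a short recursion.

Number the indecomposables $T_1,\dots,T_m$ so that every arrow $s\to t$ of the Auslander–Reiten quiver has $s<t$. Write $\tau T_t=T_{\tau t}$, $N=\bigoplus T_t^{a_t}$ and $M=\bigoplus T_t^{b_t}$. Put $q_k(t)=0$ for $k\ge t$, and for $0\le k<t$ put
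$$q_k(t)=\max\Big\{q_{k+1}(t),\ \ a_t-b_t+\sum_{s\to t}q_k(s)-q_k(\tau t)\Big\}. \tag{2}$$
The sum runs over the arrows ending at $t$. The last term is omitted when $\tau t$ is undefined.

**Theorem C.** *Let $\Lambda$ be representation-directed. Then $N$ embeds in $M$ if and only if $q_0(t)=0$ for every injective $T_t$. In that case, $\overline{S_N}$ is a component if and only if $q_0(\tau t)=0$ for every non-projective summand $T_t$ of $N$.*

**Corollary D.** *Let $M$ be preprojective. For $r\ge1$, the set $\overline{S_N}$ is a component of $\operatorname{Gr}(M)$ if and only if $\overline{S_{N^r}}$ is a component of $\operatorname{Gr}(M^r)$. For fixed $d$, the number of components of $\operatorname{Gr}_{rd}(M^r)$ is a quasi-polynomial function of $r\geq1$.*

By duality there are corresponding results for preinjective modules.

## 2. Proof of Theorem A

### Obstructions

We recall Grothendieck's obstruction theory [G]. A *small extension* is a surjection $R'\to R$ of Artin local $K$-algebras with residue field $K$, together with a basis $\varepsilon$ of its one-dimensional kernel.

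Let $\mathcal U\subset M\otimes R$ be a deformation of $U$, that is, an $R$-point of $\operatorname{Gr}(M)$ reducing to $U$. Lift it to a direct summand $\mathcal V$ of the $R'$-module $M\otimes R'$. For $\lambda\in\Lambda$, the map $\lambda:\mathcal V\to(M\otimes R')/\mathcal V$ has the form $\varepsilon D(\lambda)$, where $D:\Lambda\to\operatorname{Hom}_K(U,M/U)$ is a derivation.

The choices of $\mathcal V$ form a torsor under $\operatorname{Hom}_K(U,M/U)$. Changing the choice changes $D$ by the corresponding inner derivation. Hence
$$o(\mathcal U)=[D]\in\operatorname{Ext}^1(U,M/U)$$
vanishes if and only if $\mathcal U$ lifts to an $R'$-point of $\operatorname{Gr}(M)$. The lifts then form a torsor under $\operatorname{Hom}(U,M/U)$.

We define $\operatorname{Ob}(U)$ as the set of all classes $o(\mathcal U)$, taken over all small extensions and deformations.

**Lemma 2.1.** *The morphism $\sigma$ is smooth at $\mathbf U$ if and only if $E_i^+=0$ for all $i$.*

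*Proof.* The sequence $0\to U^i\to M/U_i\xrightarrow{\pi_i}M/U\to0$ gives an exact sequence
$$\operatorname{Hom}(U_i,M/U_i)\to\operatorname{Hom}(U_i,M/U)\to\operatorname{Ext}^1(U_i,U^i)\xrightarrow{e_i}\operatorname{Ext}^1(U_i,M/U_i)\xrightarrow{\pi_{i*}}\operatorname{Ext}^1(U_i,M/U).$$
The differential $d\sigma$ is the direct sum of the first maps. So it is onto if and only if every $e_i$ is injective. For deformations $\mathcal U_i$ of the $U_i$, choosing $\mathcal V=\bigoplus\mathcal V_i$ shows that
$$o\Big(\bigoplus\mathcal U_i\Big)=\big(\pi_{i*}\,o(\mathcal U_i)\big)_i. \tag{3}$$

Suppose all $E_i^+$ vanish. Then each $e_i$ is injective, and its image meets $\operatorname{Ob}(U_i)$ only in $0$. Let $\mathcal U'$ be a lift of $\bigoplus\mathcal U_i$ along a small extension. By (3), $o(\mathcal U_i)$ lies in the image of $e_i$, so it is zero. Choose lifts $\mathcal U_i'$. Since $d\sigma$ is onto, we can adjust them so that their sum is $\mathcal U'$. The infinitesimal lifting criterion shows that $\sigma$ is smooth at $\mathbf U$.

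Conversely, suppose $\sigma$ is smooth at $\mathbf U$. Then $d\sigma$ is onto, so each $e_i$ is injective. Let $\xi\in E_i^+$, say $e_i\xi=o(\mathcal U_i)$. Deform the other $U_j$ trivially. By (3) the sum lifts, so by smoothness $\mathcal U_i$ lifts. Thus $e_i\xi=0$, and $\xi=0$. ∎

**Lemma 2.2.** *All scheme-theoretic fibres of $\sigma$ are smooth. The fibre through $\mathbf U$ has dimension $\sum_i[U_i,U^i]$ at $\mathbf U$.*

*Proof.* An $R$-point of the fibre over $U$ is a decomposition $U\otimes R=\bigoplus\mathcal U_i$ into submodules. Near $\mathbf U$, each $\mathcal U_i$ is complementary to $U^i\otimes R$. It is therefore the graph of an element of $\operatorname{Hom}_\Lambda(U_i,U^i)\otimes R$. So near $\mathbf U$ the fibre is an open subscheme of the affine space $\prod_i\operatorname{Hom}_\Lambda(U_i,U^i)$.

The same argument applies over every algebraically closed extension of $K$, and hence to every geometric fibre. ∎

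For a component $X$, let $X^\circ$ be the set of its points lying on no other component. This set is open in $\operatorname{Gr}(M)$.

### Part 1

Write the given component as $Z=X_1\dotplus\cdots\dotplus X_n$, with the $X_i$ components and $n$ maximal. This is possible because $n=1$ works and $n\le d$.

The decomposable submodules form a constructible set. It is the union of the finitely many irreducible sets $\sigma(\Omega\cap(X'\times X''))$, where $X',X''$ are independent components. Suppose it meets $X_1$ densely. Then $X_1\subset X'\dotplus X''$ for some pair, with equality because $X_1$ is a component. This gives $Z=X'\dotplus X''\dotplus X_2\dotplus\cdots\dotplus X_n$, contradicting maximality. So the general member of each $X_i$ is indecomposable.

Suppose $Z=Y_1\dotplus\cdots\dotplus Y_{n'}$ is another such decomposition. By Chevalley's theorem, a general $U\in Z$ can be written as $\bigoplus U_i=\bigoplus V_j$, with $U_i\in X_i^\circ$ and $V_j\in Y_j^\circ$ indecomposable. By Krull–Schmidt, $n=n'$ and, after reordering, $U_i\cong V_i$. The irreducible set $S_{U_i}$ lies in some component, and that component contains both $U_i$ and $V_i$. Hence $X_i=Y_i$.

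### Part 2

Let $\eta$ be the generic point of $\prod X_i$, and let $\zeta=\sigma(\eta)$. Put
$$(A,\mathfrak m)=\mathcal O_{\operatorname{Gr}(M),\zeta},\qquad B=\mathcal O_{\Omega,\eta}.$$
The ring $B$ is Artinian, because $\Omega\cap\prod X_i$ is a component of $\Omega$. By Lemma 2.2, $B/\mathfrak mB$ is a local ring of a smooth $\kappa(\zeta)$-scheme. It is therefore the field $\kappa(\eta)$, and this field is separable over $\kappa(\zeta)$.

The dimension formula follows from Lemma 2.2 at a general point of $\prod X_i^\circ$.

### The multiplicities, and part 4

Near the generic point of $X_i$, the structure sheaf of $\operatorname{Gr}(M)$ has a filtration with $\mu(X_i)$ factors, each isomorphic to the reduced structure sheaf of $X_i$. Tensoring these filtrations over $K$ gives $\ell(B)=\prod\mu(X_i)$, where $\ell$ denotes length.

Suppose $Z$ is a component, so that $A$ is Artinian. Since $B/\mathfrak mB$ is a field, right exactness gives $\ell_B(E\otimes_AB)\le\ell_A(E)$ for every finite $A$-module $E$. Hence
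$$\ell(B)=1+\ell_B(\mathfrak mB)\le1+\ell_B(\mathfrak m\otimes_AB)\le\ell(A)=\mu(Z).$$
This is the inequality in part 3. Equality holds if $B$ is flat over $A$. Conversely, equality forces $\mathfrak m\otimes_AB\to B$ to be injective, and then $B$ is flat by the local criterion.

Without assuming that $Z$ is a component, flatness of $A\to B$ forces $\dim A=0$ by going-down. Thus $Z$ is a component of multiplicity $\prod\mu(X_i)$ if and only if $\sigma$ is flat at $\eta$.

By Lemma 2.2, flatness at $\eta$ is equivalent to smoothness at $\eta$. The smooth locus is open, so this is equivalent to smoothness at one closed point of $\Omega\cap\prod X_i$, and also at a general one. Lemma 2.1 now gives part 4.

### The vanishing in part 3

Let $Z$ be a component. Let $Z'\subset Z^\circ$ be the dense open set on which $[U,U]$ is minimal. Take $\mathbf U$ with sum $U\in Z'$, and let $\xi\in E_i$.

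Let $\partial:\operatorname{Hom}(U_i,M/U^i)\to\operatorname{Ext}^1(U_i,U^i)$ be the connecting map. Then $\xi=\partial\phi$ for some $\phi$. The natural embedding $j:U_i\to M/U^i$ satisfies $\partial j=0$.

For $t$ in an open neighbourhood of $0\in\mathbb A^1$, the map $j+t\phi$ is injective. Let $W_t\subset M$ be the preimage of its image. Then $t\mapsto W_t$ is a morphism to $\operatorname{Gr}(M)$ with $W_0=U$, and the extension
$$0\to U^i\to W_t\to U_i\to0$$
has class $t\xi$. If $t\xi\ne0$, the identity of $U^i$ does not extend to $W_t$. Therefore
$$[W_t,W_t]\le[W_t,U_i]+[W_t,U^i]<[U,U_i]+[U,U^i]=[U,U].$$
But $W_t\in Z'$ for almost all $t$, since $Z'$ is open in $\operatorname{Gr}(M)$. So $\xi=0$. This completes the proof of Theorem A. ∎

## 3. Transversal cases

**Corollary 3.1.** *Hubery's theorem, as stated in §1, holds. If $Y$ is a component, then $\mu(Y)=\prod\mu(Y_i)$. Moreover, at every tuple $(U_i)$ satisfying* (1), *the singularity of $\operatorname{Gr}(M)$ at $\bigoplus U_i$ is smoothly equivalent to that of $\prod\operatorname{Gr}(M_i)$ at $(U_i)$.*

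*Proof.* We may assume that all $M_i$ are non-zero. Work over the algebra $\Lambda(2)$ of triangular $2\times2$ matrices over $\Lambda$, whose modules are homomorphisms of $\Lambda$-modules. Put $\widetilde M=(M\xrightarrow{1}M)$. Then $\operatorname{Gr}(\widetilde M)$ is the scheme of chains $U\subset V\subset M$, and $\operatorname{Gr}(M)$ is its open and closed subscheme $V=M$.

Put $M^i=\bigoplus_{j\ne i}M_j$. The chains in which $V$ is complementary to $M^i$ form an open subscheme isomorphic to $\operatorname{Hom}(M_i,M^i)\times\operatorname{Gr}(M_i)$, via
$$(\gamma,U_i)\mapsto(1+\gamma)(U_i\subset M_i). \tag{4}$$
So $Y_i$ determines a component $X_i$ of $\operatorname{Gr}(\widetilde M)$, and $\mu(X_i)=\mu(Y_i)$.

Let $G_0\subset\operatorname{Aut}(M)$ be the set of automorphisms whose diagonal blocks are identities. It is open in an affine space. In the charts (4), the morphism $\sigma$ is
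$$G_0\times\prod\operatorname{Gr}(M_i)\to\operatorname{Gr}(M),\qquad(g,(U_i))\mapsto g\Big(\bigoplus U_i\Big).$$
The connected group $H=\prod\operatorname{Aut}(M_i)$ preserves $\prod Y_i$. Multiplication identifies $G_0\times H$ with a dense open subset of $\operatorname{Aut}(M)$, and $\Theta(gh,y)=\sigma(g,hy)$. Hence $Y=X_1\dotplus\cdots\dotplus X_n$, and $\Theta$ is separable by Theorem A(2).

A decomposition of $(U\subset M)$ as a $\Lambda(2)$-module is a decomposition of the pair. So Theorem A(1) and the charts (4) give Hubery's existence and uniqueness statement.

It remains to check transversality. By equivariance we may take $g=1$. Put $\widetilde U_i=(U_i\subset M_i)$. Then
$$\widetilde M/\widetilde U_i=\widetilde M_i/\widetilde U_i\ \oplus\ \bigoplus_{j\ne i}\widetilde M_j .$$
By (4), every deformation of $\widetilde U_i$ arises from one inside $\widetilde M_i$ by applying an automorphism $1+\gamma$ that reduces to the identity. This automorphism lifts along small extensions, so it does not change the obstruction class. Thus $\operatorname{Ob}(\widetilde U_i)$ lies in the summand $\operatorname{Ext}^1(\widetilde U_i,\widetilde M_i/\widetilde U_i)$. The image of $e_i$ lies in the other summands. Hence
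$$E_i^+=E_i=\bigoplus_{j\ne i}\ker\big(\operatorname{Ext}^1(\widetilde U_i,\widetilde U_j)\to\operatorname{Ext}^1(\widetilde U_i,\widetilde M_j)\big).$$
The $j$-th term is the cokernel of $\operatorname{Hom}(\widetilde U_i,\widetilde M_j)\to\operatorname{Hom}(\widetilde U_i,\widetilde M_j/\widetilde U_j)$, which is the map (1). Now apply Theorem A and Lemma 2.1. ∎

**Corollary 3.2.** *Let $N=\bigoplus N_i$ embed in $M$, and suppose $\operatorname{Ext}^1(N_i,N_i)=0$ for each $i$. Then $\overline{S_N}$ is a component if and only if some embedding $f:N\to M$ induces an injection $\operatorname{Ext}^1(N,N)\to\operatorname{Ext}^1(N,M)$. In that case its multiplicity is one.*

For Dynkin quivers this is equivalent to the criterion in [Bi].

*Proof.* Let $U_i\cong N_i$ be a submodule. By rigidity, every deformation of $U_i$ over an Artin ring $R$ is isomorphic to $U_i\otimes R$ as a module. It is therefore the image of an element of $\operatorname{Hom}(U_i,M)\otimes R$, and such elements lift along small extensions. Thus $\operatorname{Ob}(U_i)=0$.

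Rigidity also makes $\operatorname{Hom}(U_i,M)\to\operatorname{Hom}(U_i,M/U_i)$ surjective. This is the differential of the map sending an embedding to its image, so that map is smooth. Hence $S_{N_i}$ is open and consists of smooth points, and $X_i=\overline{S_{N_i}}$ is a component of multiplicity one.

Finally, rigidity makes $\operatorname{Ext}^1(U_i,M)\to\operatorname{Ext}^1(U_i,M/U_i)$ injective. So every tuple in $\Omega\cap\prod S_{N_i}$ is transversal, and
$$\bigoplus_i E_i=\ker\big(\operatorname{Ext}^1(U,U)\to\operatorname{Ext}^1(U,M)\big).$$
Since $\overline{S_N}=X_1\dotplus\cdots\dotplus X_n$, Theorem A applies. ∎

If $M$ is injective, every tuple is transversal, with $E_i=\operatorname{Ext}^1(U_i,U^i)$. The criterion of Theorem A then takes the form found in [CBS].

For non-transversal tuples, Theorem A does not decide whether $Z$ is a component of multiplicity larger than $\prod\mu(X_i)$. Both outcomes occur.

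**Example 3.3.** Let $\Lambda=K[x]$ and $M=K[x]/(x)\oplus K[x]/(x^2)$. The only component of $\operatorname{Gr}_1(M)$ is $X=\mathbb P(\operatorname{soc}M)$. Its general point is a direct summand of $M$, so $E_1=E_2=0$ generically on $X\times X$. However, $X\dotplus X=\{\operatorname{soc}M\}$ is a point of $\operatorname{Gr}_2(M)_{\rm red}\cong\mathbb P^1$, and is not a component.

**Example 3.4.** Let $\Lambda=M=K[x,y]/(x,y)^2$. Then $X=\operatorname{Gr}_1(M)$ is a reduced $\mathbb P^1$, since all its tangent spaces have dimension one. Also $\operatorname{Gr}_2(M)\cong\operatorname{Spec}\Lambda$. So $X\dotplus X$ is a component of multiplicity $3$, while $\mu(X)^2=1$.

## 4. General presentations over mesh algebras

To make Corollary 3.2 numerical, we need the ranks of the maps induced by a general homomorphism. We compute them by applying reflection functors to general filtered representations. Reflection functors on flags were studied by Wolf [W].

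Let $\Gamma$ be a finite quiver with vertices $1,\dots,m$, in which every arrow $s\to t$ has $s<t$. Suppose we are given:

- an injective, partially defined map $\tau$ on the vertices, with $\tau t<t$;
- for each $t$ in its domain, a bijection from the arrows ending at $t$ to the arrows starting at $\tau t$, sending $\alpha:s\to t$ to $\alpha^*:\tau t\to s$.

The *mesh algebra* is the path algebra of $\Gamma$ modulo the relations $\sum_{\alpha:s\to t}\alpha\alpha^*=0$, one for each $t$ in the domain of $\tau$. Its opposite is again a mesh algebra, with $\tau^{-1}$ in place of $\tau$ and the numbering reversed.

For $a\in\mathbb N^m$, let $\Pi^a$ be the projective representation with $a_t$ generators at the vertex $t$. The relations give
$$\Pi^a(t)=\operatorname{coker}\Big(\Pi^a(\tau t)\to\bigoplus_{s\to t}\Pi^a(s)\Big)\oplus K^{a_t}. \tag{5}$$
Here and below, a space indexed by an undefined $\tau t$ is zero.

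**Proposition 4.1.** *For a general homomorphism $y:\Pi^b\to\Pi^a$, we have $\dim(\operatorname{coker}y)(t)=q_0(t)$, with $q$ defined by* (2). *In particular, this dimension is multiplied by $r$ when $(a,b)$ is replaced by $(ra,rb)$.*

For arbitrary finite-dimensional algebras the last assertion is false [BS].

A *filtered space* is a vector space with a chain $0=F_0\subset\cdots\subset F_m=V$. Up to isomorphism it is determined by the numbers $\dim V/F_k$. Write $\operatorname{Hom}_F$ and $\operatorname{Aut}_F$ for maps preserving filtrations. Cokernels carry the image filtration. In an adapted basis, a vector has *level* $k$ if it lies in $F_k\setminus F_{k-1}$.

**Lemma 4.2.** *Let $V,W,C$ be filtered spaces with*
$$\dim C/F_k=\max_{k\le l\le m}\big(\dim W/F_l-\dim V/F_l\big)\quad\text{for all }k.$$
*The pairs $(u,p)\in\operatorname{Hom}_F(V,W)\times\operatorname{Hom}_F(W,C)$ such that $p$ induces an isomorphism of filtered spaces $\operatorname{coker}u\to C$ form an irreducible variety. It dominates both factors.*

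*Proof.* The space $(\operatorname{coker}u)/F_k$ is the cokernel of $V/F_k\to W/F_k$. In adapted bases, an entry of this matrix is a free variable if its row level is at most its column level. All other entries are zero.

By the Frobenius–König theorem, the general cokernel has dimension $\max_I(|I|-|\nu(I)|)$. Here $I$ runs over sets of rows, and $\nu(I)$ is the set of columns with a free entry in some row of $I$. If the lowest level in $I$ is $l+1$, then $\nu(I)$ consists of all columns of level greater than $l$, and we may enlarge $I$ to all rows of level greater than $l$. So the maximum is $\dim C/F_k$.

Thus $\operatorname{coker}u\cong C$ for $u$ in a dense open set. Over this set the cokernels form a filtered vector bundle. The pairs $(u,p)$ form a locally trivial bundle over it, whose fibre is the connected group $\operatorname{Aut}_F(C)$. This proves irreducibility and the dominance of the first projection.

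The image of the second projection is non-empty and stable under $\operatorname{Aut}_F(W)$. It lies in the open set of maps with $p(F_kW)=F_kC$ for all $k$. Each such map has a filtered section, so $W\cong C\oplus\ker p$ as filtered spaces. This open set is therefore a single $\operatorname{Aut}_F(W)$-orbit, and it equals the image. ∎

*Proof of Proposition 4.1.* A homomorphism $y$ is a family of elements $y_t\in\Pi^a(t)^{b_t}$. Put $G_y=\operatorname{coker}y$. Let $F_kG_y$ be the subrepresentation generated by the generators of $\Pi^a$ at the vertices $1,\dots,k$.

Fix filtered spaces $V_s$ with $\dim V_s/F_k=q_k(s)$. Let $\Sigma_t$ be the full subquiver on
$$\{1,\dots,t\}\setminus\{\tau s:s\le t\}.$$
It contains $t$. Let $\mathcal R_t$ be the vector space of all representations of $\Sigma_t$ by filtered maps between the $V_s$, with no relations imposed. The proposition follows from this claim.

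*Claim.* For every non-empty open set $O\subset\mathcal R_t$ and general $y$, the filtered representation $G_y|_{\Sigma_t}$ is isomorphic to a point of $O$.

We use induction on $t$, the case $t=0$ being trivial.

*Step 1: the quivers.* Let $s\to t$ be an arrow. If $s=\tau v$, this arrow is $\alpha^*$ for an arrow $\alpha:t\to v$, so $v>t$. Hence $s$ belongs to both $\Sigma_{t-1}$ and $\Sigma_t$. If $\tau t$ is defined, it belongs to $\Sigma_{t-1}$ because $\tau$ is injective. So $\Sigma_t$ arises from $\Sigma_{t-1}$ by deleting $\tau t$ and adding the sink $t$.

Put $V=V_{\tau t}$ and $W=\bigoplus_{s\to t}V_s$. Then
$$\mathcal R_{t-1}=\mathcal R'\times\mathcal R''\times\operatorname{Hom}_F(V,W),\qquad \mathcal R_t=\mathcal R'\times\operatorname{Hom}_F(W,V_t).$$
Here $\mathcal R'$ accounts for the arrows common to both quivers, and $\mathcal R''$ for the arrows of $\Sigma_{t-1}$ ending at $\tau t$.

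*Step 2: one reflection.* Put $\widetilde V=V\oplus K^{b_t}$ and $\widetilde W=W\oplus K^{a_t}$, with the new summands at level $t$. All levels in $V$ and $W$ are less than $t$. Therefore
$$\mathcal P:=\mathcal R'\times\mathcal R''\times\operatorname{Hom}_F(\widetilde V,\widetilde W)=\mathcal R_{t-1}\times\widetilde W^{b_t}.$$
A point $(\rho,z)\in\mathcal R_{t-1}\times\widetilde W^{b_t}$ thus determines a map $u:\widetilde V\to\widetilde W$. Placing $\operatorname{coker}u$ at the vertex $t$ gives a filtered representation $\Phi(\rho,z)$ of $\Sigma_t$.

By (2), Lemma 4.2 applies to $\widetilde V,\widetilde W,V_t$. Let $\mathcal A$ be its variety of pairs. The restriction map $\operatorname{Hom}_F(\widetilde W,V_t)\to\operatorname{Hom}_F(W,V_t)$ is onto. So the irreducible variety $\mathcal R'\times\mathcal R''\times\mathcal A$ dominates both $\mathcal P$ and $\mathcal R_t$.

The preimage of $O$ in this variety is dense and open. Its image in $\mathcal P$ contains a dense open set $\mathcal P'$. For $(\rho,z)\in\mathcal P'$, the representation $\Phi(\rho,z)$ is isomorphic to a point of $O$. Let $O'\subset\mathcal R_{t-1}$ be the projection of $\mathcal P'$, a non-empty open set.

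*Step 3: comparison with $G_y$.* The restriction $G_y|_{\Sigma_{t-1}}$ depends only on $y_1,\dots,y_{t-1}$. Fix general values of these. By induction we may identify the restriction with some $\rho\in O'$.

By (5), the quotient of $\Pi^a$ by the subrepresentation generated by $y_1,\dots,y_{t-1}$ has the space $\widetilde W/\rho(V)$ at $t$. Let $z\in\widetilde W^{b_t}$ be any lift of the image of $y_t$. Then
$$G_y|_{\Sigma_t}\cong\Phi(\rho,z).$$
This isomorphism respects the filtrations. Indeed, $F_kG_y(t)$ is the image of $F_kW$ for $k<t$, and is the whole space for $k\ge t$.

The elements $z$ with $(\rho,z)\in\mathcal P'$ form a non-empty open set, and $\Pi^a(t)\to\widetilde W/\rho(V)$ is onto. So for general $y_t$, the representation $G_y|_{\Sigma_t}$ is isomorphic to a point of $O$.

The set of all $y$ with this property is constructible by Chevalley's theorem, and we have just shown that it is dense. It therefore contains a dense open set, which proves the claim. The last assertion of the proposition holds because (2) is positively homogeneous. ∎

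## 5. Proofs of Theorems B and C and Corollary D

Now let $\Lambda$ be finite-dimensional. We use three standard facts.

**(P1)** An indecomposable preprojective module is rigid and has finitely many predecessors in the Auslander–Reiten quiver, counting itself. Every indecomposable with a non-zero map to it is one of these predecessors [ASS, §VIII.2].

**(P2)** A preprojective component is standard: the full subcategory of its modules is equivalent to its mesh category [R, §§2.3–2.4].

**(P3)** For an embedding $f:N\to M$ and any module $X$, Auslander's defect formula [ARS, Theorem IV.4.1] gives
$$\dim\ker\operatorname{Ext}^1(X,f)=\dim\operatorname{coker}\operatorname{Hom}(f,\tau X).$$

**Lemma 5.1.** *Let $N,M,T$ be preprojective, and let $f_r:N^r\to M^r$ be general. Then*
$$\dim\operatorname{coker}\operatorname{Hom}(f_r,T)=r\dim\operatorname{coker}\operatorname{Hom}(f_1,T),$$
$$\dim\ker\operatorname{Hom}(T,f_r)=r\dim\ker\operatorname{Hom}(T,f_1).$$

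*Proof.* Let $T_1,\dots,T_m$ be the predecessors of the indecomposable summands of $N\oplus M\oplus T$. By (P1) and (P2), their full subcategory is given by a quiver with mesh relations as in §4.

Write $N=\bigoplus T_t^{a_t}$ and $M=\bigoplus T_t^{b_t}$. On this subcategory, $\operatorname{Hom}(N,-)=\Pi^a$ and $\operatorname{Hom}(M,-)=\Pi^b$. Yoneda's lemma identifies $\operatorname{Hom}(N,M)$ with $\operatorname{Hom}(\Pi^b,\Pi^a)$. Proposition 4.1 gives
$$\dim\operatorname{coker}\operatorname{Hom}(f_1,T_t)=q_0(t), \tag{6}$$
and hence the first formula.

Applied to the opposite mesh algebra, the proposition gives the same homogeneity for the cokernel of $\operatorname{Hom}(T,f_r)$. The second formula follows by rank–nullity. ∎

The next lemma is a dimension count due to Crawley-Boevey [CB], whose result is also used in [KR]. Let $L$ be a covariant $K$-linear functor from modules to finite-dimensional vector spaces. An element $x\in L(A)$ generates the subfunctor
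$$L_x(Y)=\{L(g)x:g\in\operatorname{Hom}(A,Y)\}.$$

**Lemma 5.2.** *Suppose $\dim L_x(N)\le\dim L_x(M)$ for all $r$ and all $x\in L(N^r)$. Then $\dim\ker L(f_r)$, for general $f_r:N^r\to M^r$, is bounded independently of $r$.*

*Proof.* Put $H=\operatorname{Hom}(N^r,M^r)$ and $c=\dim L(N)$. Let $\kappa$ be the general dimension of the kernel. The variety
$$\mathcal I=\{(f,x)\in H\times L(N^r):L(f)x=0\}$$
has dimension at least $\dim H+\kappa$.

Consider the $x$ with $\dim L_x(N)=v$. The $r$ coordinates of $x\in L(N)^r$ lie in the $v$-dimensional subspace $L_x(N)$. So these $x$ form a set of dimension at most $v(c-v)+rv$. The fibre of $\mathcal I$ over such an $x$ is a subspace of $H$ of codimension
$$\dim L_x(M^r)=r\dim L_x(M)\ge rv.$$
Hence $\dim\mathcal I\le\dim H+\max_v v(c-v)$, and $\kappa\le c^2/4$. ∎

*Proof of Theorem B.* An exact sequence $0\to A\to B\to C\to0$ defines subfunctors
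$$F=\operatorname{im}\big(\operatorname{Hom}(B,-)\to\operatorname{Hom}(A,-)\big),\qquad F'=\operatorname{im}\big(\operatorname{Hom}(A,-)\to\operatorname{Ext}^1(C,-)\big).$$
The long exact sequence gives
$$\dim F(M)-\dim F(N)=h(B)-h(C), \tag{7}$$
$$\dim F'(M)-\dim F'(N)=h(A)-h(B)+h(C). \tag{8}$$

*Part 1.* If $f:N\to M$ is injective, then so is $\operatorname{Hom}(A,f)$, and hence so is $F(f)$. By (7), condition (I) holds.

Conversely, assume (I). Taking $C=0$ gives $h\ge0$. So every indecomposable summand of $N$ has a non-zero map to $M$, and $N$ is preprojective by (P1).

Let $S$ be a simple submodule of $N$, which is also preprojective. Put $L=\operatorname{Hom}(S,-)$. A non-zero $x\in L(N^r)$ is an embedding, and $L_x$ is the functor $F$ of the sequence
$$0\to S\xrightarrow{x}N^r\to\operatorname{coker}x\to0.$$
By (I) and (7), Lemma 5.2 applies. By Lemma 5.1, the number $r\dim\ker\operatorname{Hom}(S,f_1)$ is then bounded in $r$, so it is zero.

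There are finitely many simple modules up to isomorphism. Hence a general $f:N\to M$ has no simple submodule in its kernel, and so is injective.

*Part 2.* By (P1), $M$ has finitely many isomorphism classes of submodules, and their indecomposable summands are rigid. So every component has the form $\overline{S_N}$, and Corollary 3.2 applies. Assuming (I), it remains to show that (II) holds if and only if $\operatorname{Ext}^1(N,f)$ is injective for some embedding $f$.

Given such an $f$, the map $F'(f)$ is injective whenever $C$ is a summand of $N$. Then (8) gives (II).

Conversely, assume (II). Let $X$ be a non-projective indecomposable summand of $N$, and put $L=\operatorname{Ext}^1(X,-)$. An element $x\in L(N^r)$ is the class of a sequence $0\to N^r\to B\to X\to0$, and $L_x$ is its functor $F'$. By (II) and (8), Lemma 5.2 applies.

A general $f_r$ is injective by part 1. So (P3) and Lemma 5.1 give
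$$\dim\ker\operatorname{Ext}^1(X,f_r)=\dim\operatorname{coker}\operatorname{Hom}(f_r,\tau X)=r\dim\ker\operatorname{Ext}^1(X,f_1).$$
This is bounded in $r$, so it is zero. Thus $\operatorname{Ext}^1(N,f)$ is injective for general $f$. ∎

*Proof of Theorem C.* A map $f$ is injective if and only if $\operatorname{Hom}(f,J)$ is onto for every indecomposable injective $J$. Injectivity is an open condition, so the first assertion follows from (6).

Injectivity of $\operatorname{Ext}^1(N,f)$ is also an open condition. The second assertion therefore follows from Corollary 3.2, (P3) and (6). ∎

*Proof of Corollary D.* Replacing $(N,M)$ by $(N^r,M^r)$ multiplies $h$ by $r$ and does not change which indecomposables occur as summands. So the first assertion follows from Theorem B.

Let $T_1,\dots,T_m$ be the predecessors of the summands of $M=\bigoplus T_t^{b_t}$. Every submodule of $M^r$ is isomorphic to some $\bigoplus T_t^{a_t}$. Distinct $a$ give disjoint constructible sets $S_N$, and hence distinct closures.

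The proof of Theorem B shows that $a\in\mathbb N^m$ gives a component of $\operatorname{Gr}_{rd}(M^r)$ if and only if $\sum a_t\dim T_t=rd$ and
$$\sum_t(rb_t-a_t)\dim L'(T_t)\ge0$$
for every subfunctor $L'$ of $\operatorname{Hom}(S,-)$ with $S$ simple, and of $\operatorname{Ext}^1(T_j,-)$ with $a_j>0$. Only finitely many vectors $(\dim L'(T_t))_t$ occur.

Fix the support $J$ of $a$. The admissible $a$ are then the lattice points of $rP_J$ whose coordinates are all positive, for a rational polytope $P_J\subset\mathbb R_{\ge0}^J$ independent of $r$. Ehrhart's theorem and inclusion–exclusion over the coordinate faces show that their number is a quasi-polynomial in $r\geq1$. Sum over $J$. ∎

**Example 5.3.** In type $A_2$ the Auslander–Reiten quiver is $T_1\to T_2\to T_3$, with $\tau3=1$ and $T_2,T_3$ injective. Put $\delta_t=a_t-b_t$. The recursion gives
$$q_0(1)=\max(0,\delta_1),\quad q_0(2)=\max(0,\delta_2,\delta_1+\delta_2),\quad q_0(3)=\max(0,\delta_3,\delta_2+\delta_3).$$
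So $\overline{S_N}$ is a component exactly when $\delta_2$, $\delta_3$ and $\delta_1+\delta_2$ are all non-positive, and either $a_3=0$ or $\delta_1\le0$.

For $M=(T_1\oplus T_2\oplus T_3)^r$ and dimension vector $(r,r)$, the solutions are $a=(j,r-j,j)$ with $0\le j\le r$. There are $r+1$ components, of dimensions $r^2+j(r-j)$. For $r=1$ these are the two projective lines in the last example of [H, §7].
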